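\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bDel}{\boldsymbol{\Delta}}
\newcommand{\bzero}{\mathbf{0}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A Short Proof of Stationarity for Robust Sum-MSE Beamforming in Cognitive Radio Networks}
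\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multi-input multi-output (MIMO) cognitive radio (CR) links can lower their total mean-square error (MSE), while protecting a primary user whose channels are uncertain, by updating their transmit covariances one at a time. Zhang, Dall'Anese, and Giannakis proved that all limit points of such a scheme are stationary if the direct channels have full column rank, or if a proximal term is added. This paper derives both results from one elementary expansion of the matrix inverse. Expanding the utility of the updating link about the new iterate, and all other utilities about the old one, shows directly that each update gains at least a constant times its squared length. No separate convexity lemma, uniqueness argument, or general convergence theorem is needed. A three-link example shows that the rank condition cannot simply be dropped.
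\end{abstract}

% -------------------------------------------------------------------------
\section{Introduction}

A cognitive radio (CR) network may transmit in a licensed band as long as the interference it causes to the primary user (PU) stays within a budget. With multiple antennas, the CR links can shape their transmissions to meet this budget and to limit their mutual interference. Minimizing the total mean-square error (MSE) over these transmissions is a non-convex problem, and the usual guarantee sought for an iterative solver is that its limit points be stationary.

Zhang, Dall'Anese, and Giannakis~\cite{ZDG} gave such a solver for norm-bounded uncertainty in the CR-to-PU channels. The links take turns, and each maximizes its own utility plus a linearization of the others, as in the concave-convex procedure~\cite{Yuille}. The main result~\cite[Theorem~1]{ZDG} is that limit points are stationary whenever the direct channels have full column rank. Its proof has four parts. The gradient of the interfered utilities is computed entry by entry. Their convexity is drawn from a theorem of Lieb~\cite{Lieb}. Strict concavity of the subproblem is obtained from a second derivative and von Neumann's trace inequality, or from a theorem on spectral functions. Finally, a contradiction argument with normalized directions, adapted from~\cite{Bertsekas,RSL}, shows that consecutive iterates have the same limit. A further proof, following~\cite{Grippo}, covers a proximal variant without the rank condition~\cite[Theorem~2]{ZDG}.

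General convergence theory can shorten the last of these parts. The closest result is the block successive upper-bound minimization theorem of Razaviyayn, Hong, and Luo~\cite[Theorem~2]{RHL}, whose part (b) uses compactness in place of normalized directions. It assumes a tight surrogate bound with matching derivatives, and unique subproblem solutions, so the first three parts must still be supplied. Other analyses start from uniformly strongly convex subproblems; see~\cite{XuYin} for block updates and~\cite{Scutari} for partial linearization. Here too, the curvature of the subproblem is an input.

The present paper replaces the first three parts by a single identity with a three-line proof. The identity is a form of the classical resolvent expansion, and its remainder is a finite-step counterpart of the second derivative computed in~\cite{ZDG}. The simplification lies in how it is applied. With the updating link expanded about the \emph{new} iterate and the other links about the \emph{old} one, the linear terms add up to the expression in the optimality condition of the subproblem, and every remainder is nonnegative. The steps are therefore square summable, and stationarity follows by taking a limit. That closing step is standard, and is used in~\cite{XuYin}, among others. Both theorems of~\cite{ZDG} are obtained at once, and no cited result enters the proof.

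Section~\ref{sec:model} states the problem and the solver. Section~\ref{sec:conv} proves the convergence result, Section~\ref{sec:example} gives a rank-deficient example, and Section~\ref{sec:concl} concludes. The identity is verified in the Appendix.

\emph{Notation}. Matrices are set in boldface; $(\cdot)^{\cH}$, $\Tr\{\cdot\}$, and $\|\cdot\|_F$ are the conjugate transpose, trace, and Frobenius norm; and $\bA\succeq\bB$ ($\bA\succ\bB$) means that $\bA-\bB$ is positive semidefinite (definite). Gradients are taken in the real space of Hermitian matrices with inner product $\Tr\{\bA\bB\}$. For a tuple $\bQ=(\bQ_1,\ldots,\bQ_K)$, write $\|\bQ\|^2:=\sum_k\|\bQ_k\|_F^2$, and let $\bQ_{-k}$ collect all blocks but the $k$-th.

% -------------------------------------------------------------------------
\section{System Model and Problem Formulation}
\label{sec:model}

The setting is that of~\cite{ZDG}. Link $k\in\cK:=\{1,\ldots,K\}$ has $M_k$ transmit antennas, $N_k$ receive antennas, noise power $\sigma_k^2>0$, and transmit covariance $\bQ_k\succeq\bzero$. The channel from transmitter $j$ to receiver $k$ is $\bH_{k,j}\in\mathbb{C}^{N_k\times M_j}$. At receiver $k$, the covariances of the desired signal, of the interference plus noise, and of their sum are
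\begin{align*}
\bV_k&:=\bH_{k,k}\bQ_k\bH_{k,k}^{\cH},\\
\bR_k&:=\sigma_k^2\bI+\sum_{j\neq k}\bH_{k,j}\bQ_j\bH_{k,j}^{\cH},\qquad
\bB_k:=\bV_k+\bR_k .
\end{align*}
With the optimal linear receiver, the MSE of link $k$ is $M_k-u_k(\bQ)$, where
\begin{align}
u_k(\bQ):=\Tr\{\bV_k\bB_k^{-1}\}=N_k-\Tr\{\bR_k\bB_k^{-1}\}.
\label{eq:u}
\end{align}
The two expressions show that $0\le u_k\le N_k$.

\subsection{Robust Design Problem}

Let $\widehat{\bG}_k$ be the estimated channel from transmitter $k$ to the PU, and $\epsilon_k$ the radius of uncertainty. Given nonnegative budgets $p_k^{\max}$ and $\iota_k^{\max}$, let $\cQ_k$ be the set of all $\bX\succeq\bzero$ with $\Tr\{\bX\}\le p_k^{\max}$ and
\begin{align*}
\Tr\{\bG\bX\bG^{\cH}\}\le\iota_k^{\max}
\quad\text{whenever}\quad\|\bG-\widehat{\bG}_k\|_F\le\epsilon_k .
\end{align*}
This set contains $\bzero$. It is convex and compact, being a bounded intersection of the semidefinite cone with closed half-spaces. The design problem, labeled (P3) in~\cite{ZDG}, is
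\begin{align*}
\textrm{(P1)}\qquad
\max_{\bQ\in\cQ_1\times\cdots\times\cQ_K}\ \cU(\bQ):=\sum_{k=1}^K u_k(\bQ).
\end{align*}
A feasible point $\bar{\bQ}$ is \emph{stationary} if
\begin{align}
\Tr\{\nabla_k\cU(\bar{\bQ})(\bX-\bar{\bQ}_k)\}\le0,
\quad\forall\,\bX\in\cQ_k,\ k\in\cK
\label{eq:stat}
\end{align}
where $\nabla_k$ denotes the gradient with respect to $\bQ_k$.

\subsection{Block Coordinate Ascent Solver}

Fix constants $\rho_k\ge0$. At the current point $\bQ$, link $k$ forms
\begin{align}
\bD_k:=-\sum_{j\neq k}\bH_{j,k}^{\cH}\bB_j^{-1}\bV_j\bB_j^{-1}\bH_{j,k}
\label{eq:D}
\end{align}
and replaces $\bQ_k$ by any solution of
\begin{align*}
\textrm{(P2)}\quad\max_{\bX\in\cQ_k}\ u_k(\bX,\bQ_{-k})+\Tr\{\bD_k\bX\}
-\frac{\rho_k}{2}\|\bX-\bQ_k\|_F^2 .
\end{align*}
A solution exists by compactness. Starting from a feasible $\bQ^{(0)}$, one cycle updates links $1,\ldots,K$ in turn, and $\bQ^{(n)}$ is the point reached after $n$ cycles.

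The choice $\rho_k=0$ gives the basic solver of~\cite{ZDG}, and $\rho_k=1/\tau_k>0$ gives its proximal variant. There, (P2) is solved through a semidefinite program. How the solution is computed plays no role below.

% -------------------------------------------------------------------------
\section{Convergence of the Solver}
\label{sec:conv}

\subsection{Gain of One Update}

The following lemma is proved in the Appendix.

\begin{lemma}
\label{lem:id}
Let $\bS$ and $\bDel$ be Hermitian, $\bB\succ\bzero$, and $\bA:=\bB+\bH\bDel\bH^{\cH}\succ\bzero$. Set $\bP:=\bH^{\cH}\bB^{-1}\bS\bB^{-1}\bH$ and $\bT:=\bH^{\cH}\bA^{-1}\bH$. Then
\begin{align}
\Tr\{\bS\bA^{-1}\}-\Tr\{\bS\bB^{-1}\}
=-\Tr\{\bP\bDel\}+\Tr\{\bP\bDel\bT\bDel\}.
\label{eq:id}
\end{align}
If $\bP\succeq a\bI$ and $\bT\succeq b\bI$ with $a,b\ge0$, the last term is at least $ab\|\bDel\|_F^2$. In particular, it is nonnegative when $\bS\succeq\bzero$.
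\end{lemma}

Changing $\bQ_k$ by $\bDel$ adds $\bH_{j,k}\bDel\bH_{j,k}^{\cH}$ to every $\bB_j$, and leaves $\bR_k$ and all $\bV_j$, $j\neq k$, unchanged. By~\eqref{eq:u}, the lemma thus applies to $u_j$ with $\bS=\bV_j$, and to $N_k-u_k$ with $\bS=\bR_k$. Define
\begin{align*}
\bP_k:=\bH_{k,k}^{\cH}\bB_k^{-1}\bR_k\bB_k^{-1}\bH_{k,k},\quad
\bT_k:=\bH_{k,k}^{\cH}\bB_k^{-1}\bH_{k,k}.
\end{align*}
Since the last term of~\eqref{eq:id} is $O(\|\bDel\|_F^2)$, the gradients can be read off:
\begin{align}
\nabla_ku_k=\bP_k,\qquad \nabla_k\cU=\bP_k+\bD_k .
\label{eq:grad}
\end{align}

Consider now an update of link $k$ from $\bQ$ to $\bQ'$, and let $\bDel:=\bQ_k'-\bQ_k$. Primed quantities are evaluated at $\bQ'$, and unprimed ones at $\bQ$. As $\cQ_k$ is convex, the maximizer $\bQ_k'$ of (P2) satisfies the first-order condition
\begin{align}
\Tr\{(\bP_k'+\bD_k-\rho_k\bDel)(\bX-\bQ_k')\}\le0,\quad\forall\,\bX\in\cQ_k.
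\label{eq:opt}
\end{align}
Let $\mu_k\ge0$ be the smallest eigenvalue of $\bH_{k,k}^{\cH}\bH_{k,k}$, and let $\beta_k:=\sigma_k^2+\sum_jp_j^{\max}\|\bH_{k,j}\|_F^2$.

\begin{proposition}
\label{prop:gain}
Every update of link $k$ satisfies
\begin{align*}
\cU(\bQ')-\cU(\bQ)\ge c_k\|\bDel\|_F^2,\qquad
c_k:=\rho_k+\frac{\sigma_k^2\mu_k^2}{\beta_k^3}.
\end{align*}
\end{proposition}

\begin{IEEEproof}
For each $j\neq k$, use Lemma~\ref{lem:id} at the old point, with $(\bS,\bB,\bA)=(\bV_j,\bB_j,\bB_j')$. For link $k$, use it at the new point, with $(\bS,\bB,\bA)=(\bR_k,\bB_k',\bB_k)$ and increment $-\bDel$. This gives
\begin{align*}
\textstyle\sum_{j\neq k}(u_j'-u_j)&\ge\Tr\{\bD_k\bDel\},\\
u_k'-u_k&=\Tr\{\bP_k'\bDel\}+\Tr\{\bP_k'\bDel\bT_k\bDel\}.
\end{align*}
By~\eqref{eq:opt} with $\bX=\bQ_k$, the two linear terms add up to at least $\rho_k\|\bDel\|_F^2$. At every feasible point $\bR_k\succeq\sigma_k^2\bI$ and $\bB_k\preceq\beta_k\bI$, so $\bP_k'\succeq(\sigma_k^2\mu_k/\beta_k^2)\bI$ and $\bT_k\succeq(\mu_k/\beta_k)\bI$. By Lemma~\ref{lem:id}, the remaining term is at least $(\sigma_k^2\mu_k^2/\beta_k^3)\|\bDel\|_F^2$.
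\end{IEEEproof}

\subsection{Stationarity of the Limit Points}

\begin{theorem}
\label{thm:main}
Suppose that for each $k\in\cK$, either $\bH_{k,k}$ has full column rank or $\rho_k>0$. Then every limit point of $\{\bQ^{(n)}\}$ is a stationary point of (P1).
\end{theorem}

\begin{IEEEproof}
The hypothesis says that $c:=\min_kc_k>0$. Let $d_n:=\|\bQ^{(n)}-\bQ^{(n-1)}\|$. Summing Proposition~\ref{prop:gain} over all updates, and using $0\le\cU\le\sum_kN_k$, yields
\begin{align}
c\sum_{n\ge1}d_n^2\le\sum_{k=1}^KN_k .
\label{eq:sum}
\end{align}
Hence $d_n\to0$. Let $\bQ^{(n_i)}\to\bar{\bQ}$, which is feasible since each $\cQ_k$ is closed. Fix $k$, and consider its update in cycle $n_i$. Every block of $\bQ$ and $\bQ'$ comes from $\bQ^{(n_i-1)}$ or $\bQ^{(n_i)}$, so both points tend to $\bar{\bQ}$, and $\bDel\to\bzero$. Since $\bP_k$ and $\bD_k$ are continuous, \eqref{eq:grad} shows that the limit of~\eqref{eq:opt} is~\eqref{eq:stat}.
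\end{IEEEproof}

Taking all $\rho_k=0$ gives Theorem~1 of~\cite{ZDG}, and taking all $\rho_k>0$ gives its Theorem~2. Limit points exist by compactness. Proposition~\ref{prop:gain} also shows that the objective values are non-decreasing, and hence converge, whatever the channel ranks.

\noindent\textbf{Remark 1} \textit{(Other constraints).}
The proof needs only that the $\cQ_k$ be compact convex sets of positive semidefinite matrices with $\Tr\{\bX\}\le p_k^{\max}$. It therefore covers several PUs, as well as uncertainty regions of any shape.

\noindent\textbf{Remark 2} \textit{(Rate).}
The gap
\begin{align*}
g(\bQ):=\sum_{k=1}^K\max_{\bX\in\cQ_k}\Tr\{\nabla_k\cU(\bQ)(\bX-\bQ_k)\}\ge0
\end{align*}
vanishes exactly at the stationary points. In cycle $n$, both points in~\eqref{eq:opt} lie within $d_n$ of $\bQ^{(n)}$, and $\bQ_k'=\bQ_k^{(n)}$. The maps $\bP_k$ and $\bD_k$ are smooth, hence Lipschitz on the compact convex feasible set. Thus~\eqref{eq:opt} gives $g(\bQ^{(n)})\le Cd_n$ with $C$ independent of $n$. Under the hypothesis of Theorem~\ref{thm:main}, \eqref{eq:sum} then implies $\min_{1\le m\le n}g(\bQ^{(m)})=O(n^{-1/2})$. Comparable rates are known for general block majorization-minimization~\cite{Li} and for sum-rate beamforming~\cite{Shao}.

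% -------------------------------------------------------------------------
\section{A Rank-Deficient Example}
\label{sec:example}

The numerical tests in~\cite{ZDG} suggest that the basic solver can miss stationarity when the rank condition fails. The following instance, in the spirit of Powell's cycling examples~\cite{Powell}, confirms this for a particular way of breaking ties in (P2).

Take $K=3$, $M_1=M_3=2$, and $M_2=1$. For all $k$, let $N_k=\sigma_k=\epsilon_k=\iota_k^{\max}=1$, $p_k^{\max}=2$, $\widehat{\bG}_k=\bzero$, and $\rho_k=0$, with a single-antenna PU. Then $\cQ_k=\{\bX:\bzero\preceq\bX\preceq\bI\}$. Let the nonzero channels be
\begin{gather*}
\bH_{1,1}=\bH_{3,3}=[1\ \ 0],\qquad \bH_{2,1}=\bH_{2,3}=[0\ \ 2],\\
\bH_{1,2}=\bH_{2,2}=1 .
\end{gather*}
Write $q$ for $\bQ_2$, and $(x_k,y_k)$ for the diagonal of $\bQ_k$, $k=1,3$. The utilities $u_1$, $u_2$, and $u_3$ are
\begin{align*}
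\frac{x_1}{1+x_1+q},\qquad\frac{q}{1+q+4(y_1+y_3)},\qquad\frac{x_3}{1+x_3}.
\end{align*}
While $q=0$, one has $\bD_1=\bD_3=\bzero$, so links 1 and 3 may each choose either $\bI$ or $\bJ:=\mathrm{diag}(1,0)$. With $x_1=1$ and $q=0$, one has $\bD_2=-1/4$. If also $y_1+y_3\ge1$, the objective of link 2 at a candidate $t\in[0,1]$ is at most $t/5-t/4$, so it keeps $q=0$.

Starting from $\bQ^{(0)}=\bzero$, the solver can therefore produce $(\bI,0,\bI)$ in odd cycles and $(\bJ,0,\bJ)$ in even ones. Indeed, link 2 sees $y_1=1$ in odd cycles and $y_3=1$ in even ones. The limit point $(\bJ,0,\bJ)$ is not stationary, because there $q=0$ and $\partial\cU/\partial q=1-1/4>0$.

% -------------------------------------------------------------------------
\section{Concluding Summary}
\label{sec:concl}

One expansion of the matrix inverse gave the gradients of the sum-MSE utility and a quadratic lower bound on the gain of every update. Stationarity of the limit points followed for the basic solver and its proximal variant together. Full column rank and the proximal term were seen to serve the same purpose, which is to make the constant $c_k$ positive. Without either, the iterates can cycle through a non-stationary point.

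% -------------------------------------------------------------------------
\appendix[Proof of Lemma~\ref{lem:id}]

Let $\bE:=\bA-\bB=\bH\bDel\bH^{\cH}$. Substituting $\bA^{-1}=\bB^{-1}-\bA^{-1}\bE\bB^{-1}$ into the right side of $\bA^{-1}-\bB^{-1}=-\bB^{-1}\bE\bA^{-1}$ gives
\begin{align*}
\bA^{-1}-\bB^{-1}=-\bB^{-1}\bE\bB^{-1}+\bB^{-1}\bE\bA^{-1}\bE\bB^{-1}.
\end{align*}
Multiplying by $\bS$ and taking traces yields~\eqref{eq:id}. Since a product of two positive semidefinite matrices has nonnegative trace,
\begin{align*}
\Tr\{\bP\bDel\bT\bDel\}\ge a\Tr\{\bDel\bT\bDel\}=a\Tr\{\bT\bDel^2\}\ge ab\|\bDel\|_F^2 .
\end{align*}
When $\bS\succeq\bzero$, this applies with $a=b=0$. \hfill$\blacksquare$

% -------------------------------------------------------------------------
\end{document}
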